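\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BK}{\mathbb{K}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fg}{\mathfrak{g}}
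\newcommand{\ssl}{\mathfrak{sl}}
\newcommand{\bU}{\breve{U}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wt}{\widetilde}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Duality of Lusztig and RTT integral forms in all affine types]
{Duality of Lusztig and RTT integral forms\\ in all affine types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every quantum loop algebra, untwisted or twisted, we prove that the Lusztig form and
the form generated by the entries of the $L$-operators are dual to each other over
$\BZ[v,v^{-1}]$ under the new Drinfeld pairing. The duality holds in both directions,
includes the loop Cartan subalgebras, and comes with explicit dual PBWD bases.
\end{abstract}
\maketitle


\section{Introduction}

\subsection{Summary}
\

A quantum Borel algebra of finite type has one integral form generated by divided powers
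and another generated by rescaled root vectors. The Drinfeld-Jimbo pairing puts them in
duality~\cite{dcl}. Tsymbaliuk~\cite{t1} found a loop version of this fact in type $A$:
over $\BC[v,v^{-1}]$, the Lusztig form of $U^>_v(L\ssl_n)$ and the RTT form of
$U^<_v(L\ssl_n)$ are dual under the new Drinfeld pairing. His proof rests on the shuffle
realizations and the PBWD (Poincar\'e-Birkhoff-Witt-Drinfeld) bases of~\cite{t2}.
Hu and Tsymbaliuk~\cite{ht1,ht2} extended these two tools to the other classical types
and, for the Lusztig form, to $G_2$. To our knowledge, the duality itself has been proved
only in type $A$, and only for the subalgebras $U^>$ and $U^<$.

Here we prove it in every affine type, including the exceptional and the twisted ones.
We work over $\BZ[v,v^{-1}]$, and we also treat the Cartan-extended subalgebras
$U^\geq$ and $U^\leq$, which gives a loop analogue of~\cite[Theorem 3.1]{dcl}. The RTT form
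is defined uniformly, as the algebra generated by the entries of the $L$-operators of the
fundamental representations. Its two halves turn out to be those of~\cite{t1} in type
$A$ and those of~\cite{ht2} in types $C$ and $D$.

We use no shuffle algebras. Instead, a translation in the affine braid group moves any
given element into a Drinfeld-Jimbo Borel subalgebra, where the two pairings agree.
The main work is to determine the RTT form and to show that translations preserve it.
Several ingredients are due to others. We rely on Lusztig's orthogonality
relations~\cite{l} and on the integral basis of Beck and Nakajima~\cite{bn}.
Dual integral forms for the Drinfeld-Jimbo pairing appear in~\cite{dcl,ga,ki}.
The idea of relating the two Hopf structures by translations is due to Khoroshkin and
Tolstoy~\cite{kt}. In untwisted types and over the field, the two structures are compared
in~\cite{da1,ekp,n}, and loop PBW bases are obtained from affine ones in~\cite{nt}.

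We do not treat a nontrivial central charge, nor quantum affinizations of
infinite-dimensional Kac-Moody algebras, such as quantum toroidal algebras.

\subsection{Outline of the paper}
\

$\bullet$
In Section~\ref{sec forms}, we fix conventions, define the two integral forms and the
new Drinfeld pairing, and list the known results that we use.

$\bullet$
In Section~\ref{sec bases}, we construct dual bases on the Drinfeld-Jimbo side, compare the
two pairings (Proposition~\ref{comparison}), and determine the RTT form
(Theorem~\ref{RTT structure}).

$\bullet$
In Section~\ref{sec main}, we prove the duality (Theorem~\ref{Main Theorem}). We then give
explicit generators of both forms (Proposition~\ref{generators}) and recover the result
of~\cite{t1}.


\section{Quantum loop algebras and their integral forms}\label{sec forms}

Set $\BK=\BQ(v)$ and $\A=\BZ[v,v^{-1}]$. We write $a\doteq b$ if $a=\pm v^nb$ for some $n\in\BZ$.

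\subsection{Drinfeld-Jimbo realization}\label{ssec DJ}
\

Fix any affine root system. Number its simple roots $\alpha_j$ by $j\in\hat I=I\sqcup\{0\}$
as in~\cite{bn}; in particular, $\alpha_0$ is the longest simple root in type $A_{2n}^{(2)}$.
Normalize the invariant form so that the $d_j=(\alpha_j,\alpha_j)/2$ are coprime positive
integers, and put $v_j=v^{d_j}$. Let $\fg$ be the simple Lie algebra with Dynkin diagram $I$,
with positive roots $\Phi^+$, root lattice $Q$, and Weyl group $W$. The affine root lattice
is $\hat Q=Q\oplus\BZ\delta$, and $\bar\nu\in Q$ denotes the projection of $\nu\in\hat Q$.
The \emph{finite height} of $\nu$ is the height of $\bar\nu$.

For $i\in I$, put $\kappa_i=2$ if the type is $A^{(2)}_{2n}$ and $\alpha_i$ is short, and
$\kappa_i=1$ otherwise. Define $\varpi_i\in\BQ\otimes Q$ by
$(\varpi_i,\alpha_j)=\delta_{ij}\kappa_id_i$ for $j\in I$. Then
$\Lambda=\bigoplus_i\BZ\varpi_i\supset Q$ is the lattice of level zero weights modulo $\delta$.

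The \emph{quantum loop algebra} $U$ is generated over $\BK$ by $E_j,F_j$ $(j\in\hat I)$ and the
group algebra $\BK[Q]=\bigoplus_{\mu\in Q}\BK K^\mu$. With $K_j=K^{\bar\alpha_j}$, the
defining relations are the quantum Serre relations and
\[
  K^\mu E_jK^{-\mu}=v^{(\mu,\alpha_j)}E_j,\quad
  K^\mu F_jK^{-\mu}=v^{-(\mu,\alpha_j)}F_j,\quad
  [E_i,F_j]=\delta_{ij}\frac{K_j-K_j^{-1}}{v_j-v_j^{-1}}.
\]
Allowing $\mu\in\Lambda$ gives a larger algebra $\bU$. Both algebras are $\hat Q$-graded, and
$\bU\simeq U^-\otimes\BK[\Lambda]\otimes U^+$, where $U^+$ and $U^-$ are generated by the $E_j$
and the $F_j$, respectively. We set
\[
  E_j^{(a)}=E_j^a/[a]_{v_j}!,\quad F_j^{(a)}=F_j^a/[a]_{v_j}!,\quad
  \wt E_j=(v_j-v_j^{-1})E_j,\quad \wt F_j=(v_j-v_j^{-1})F_j.
\]

Let $\omega$ be the automorphism that swaps $E_j$ and $F_j$, and let $*$ be the
anti-automorphism that fixes $E_j$ and $F_j$; both send $K^\mu$ to $K^{-\mu}$.
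Let $T_j$ be the braid operator $T''_{j,1}$ of~\cite{l}, so that $T_j(E_j)=-F_jK_j$ and
$T_j(F_j)=-K_j^{-1}E_j$. Together with the diagram automorphisms, the $T_j$ define
automorphisms $T_w$ for all $w$ in the extended affine Weyl group. By~\cite[37.2.4]{l},
\begin{equation}\label{symmetries}
  {*}\,T_j\,{*}=T_j^{-1},\qquad
  \omega T_j\omega(x)=(-v_j)^{-(\nu,\alpha_j)/d_j}\,T_j(x)\quad\text{if }\deg x=\nu.
\end{equation}

The Drinfeld-Jimbo coproduct is given by $\Delta(K^\mu)=K^\mu\otimes K^\mu$,
$\Delta(E_j)=E_j\otimes1+K_j\otimes E_j$, and $\Delta(F_j)=1\otimes F_j+F_j\otimes K_j^{-1}$.
The \emph{Drinfeld-Jimbo pairing} of $U^+\BK[Q]$ with $U^-\BK[\Lambda]$ is the pairing of
degree zero that satisfies
\begin{equation}\label{Hopf}
  \la a,bb'\ra=\la a_{(1)},b\ra\la a_{(2)},b'\ra,\qquad
  \la aa',b\ra=\la a,b_{(2)}\ra\la a',b_{(1)}\ra,
\end{equation}
\begin{equation}\label{DJ values}
  \la E_i,F_j\ra=\frac{\delta_{ij}}{v_j^{-1}-v_j},\qquad
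  \la xK^\mu,yK^\nu\ra=v^{-(\mu,\nu)}\la x,y\ra\quad(x\in U^+,\ y\in U^-).
\end{equation}
It is nondegenerate on $U^+\times U^-$, where
$\la\omega y,\omega x\ra=\la x^*,y^*\ra=\la x,y\ra$.
All our pairings are also used with the roles of $Q$ and $\Lambda$ exchanged.

\subsection{New Drinfeld realization}
\

For $i\in I$, let $m_i>0$ be minimal such that $\alpha_i+m_i\delta$ is a root.
Let $\theta_i$ be the translation with $\theta_i(\alpha_j)=\alpha_j-\delta_{ij}m_i\delta$
for $j\in I$. For $r\in\BZ$, define
\[
  \tau_i=T_{\theta_i}^{-1},\qquad e_{i,r}=\tau_i^{r}(E_i),\qquad f_{i,r}=\tau_i^{-r}(F_i).
\]
These elements have degrees $\pm\alpha_i+rm_i\delta$. They are Drinfeld's generators up to
signs $(\pm1)^r$, which affect nothing below. We need the following facts,
see~\cite{b1,da2} and~\cite[\S3]{bn}.

\begin{enumerate}
\item[(D1)]
The $\tau_i$ commute and fix $\BK[\Lambda]$. Also, $\tau_i$ fixes $e_{j,r}$ and $f_{j,r}$ for $j\ne i$.

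\item[(D2)]
There are commuting elements $\psi^\pm_{i,\pm s}$ $(s\geq0)$, fixed by all $\tau_j$, with
$\psi^\pm_{i,0}=K_i^{\pm1}$ and
\[
  [e_{i,r},f_{j,s}]=\delta_{ij}\,(\psi^+_{i,r+s}-\psi^-_{i,r+s})/(v_i-v_i^{-1}).
\]
Here and below, $\psi^\pm_{i,\mp s}=0$ for $s>0$.

\item[(D3)]
Define $h_{i,\pm r}$ $(r>0)$ by
\[
  \psi_i^\pm(z):=\sum_{s\geq0}\psi^\pm_{i,\pm s}z^{\mp sm_i}
  =K_i^{\pm1}\exp\Big(\pm(v_i-v_i^{-1})\sum_{r>0}h_{i,\pm r}z^{\mp rm_i}\Big).
\]
Then $\operatorname{ad}h_{i,\pm r}$ preserves the span of $\{e_{j,s}\}_{s\in\BZ}$ and the span
of $\{f_{j,s}\}_{s\in\BZ}$ for each $j$.

\item[(D4)]
We have $e_{i,r}\in U^+$ for $r\geq0$, and $f_{i,r}\in U^+K_i$ for $r>0$.
The $h_{i,\pm r}$ $(r>0)$ freely generate a polynomial subalgebra $U_0^\pm\subset U^\pm$.
\end{enumerate}

Let $U^>$ and $U^<$ be generated by all the $e_{i,r}$ and all the $f_{i,r}$, respectively. Put
\[
  U^\geq=U^>U_0^+\BK[Q],\qquad U^\leq=U^<U_0^-\BK[Q],
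\]
and define $\bU^\geq,\bU^\leq$ in the same way with $\Lambda$ in place of $Q$.
By~\eqref{symmetries} and (D2), there are constants $c_i\doteq1$ such that
\begin{equation}\label{omega loop}
  \omega(e_{i,r})=c_i^rf_{i,-r},\qquad \omega(\psi^+_{i,s})=c_i^s\psi^-_{i,-s}.
\end{equation}

\subsection{Lusztig integral form}
\

Let $U^+_\A$ and $U^-_\A$ be the $\A$-algebras generated by the $E_j^{(a)}$ and the $F_j^{(a)}$,
respectively. View $\BK[Q]$ as a ring of functions on $\Lambda$ via $K^\nu(\mu)=v^{(\nu,\mu)}$.
Let $\sT\subset\BK[Q]$ be the subring of $\A$-valued functions. It contains Lusztig's
Cartan generators; this enlargement of the finite Cartan part follows~\cite{dcl}.

\begin{Def}
The \emph{Lusztig form} $\sU\subset U$ is the $\A$-subalgebra generated by $U^\pm_\A$ and $\sT$.
For $\diamond\in\{>,<,\geq,\leq\}$, we set $\sU^\diamond=\sU\cap U^\diamond$.
\end{Def}

The usual commutation formulas for divided powers give
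$\sU\simeq U^-_\A\otimes\sT\otimes U^+_\A$. The algebra $\sU$ is stable under $\omega$
and under all $T_w^{\pm1}$, see~\cite[41.1.2]{l}.

As in~\cite[\S3]{bn}, define $P_i(z)=1+\sum_{s>0}P_{i,s}z^s\in U_0^+[[z]]$ by
\[
  \sum_{s\geq0}\psi^+_{i,s}z^s=K_i\,P_i(v_i^{\kappa_i}z)\,/\,P_i(v_i^{-\kappa_i}z).
\]
The $P_{i,s}$ lie in $U^+_\A$. We denote the polynomial ring $\A[P_{i,s}]_{i\in I,\,s>0}$ by $\sH$.

\subsection{RTT integral form}
\

For $i\in I$, let $V_i$ be Kashiwara's finite-dimensional level zero fundamental module
$W(\varpi_i)$. It has a global basis~\cite[Theorem 5.17]{ka}; let $V_{i,\A}$ be the $\A$-span
of that basis. The following properties are standard.

\begin{enumerate}
\item[(V1)]
$V_{i,\A}$ is stable under $\sU$ and under the braid operators $T_j^{\pm1}$ of the module $V_i$.
These operators permute the weight spaces and satisfy $T_j(xu)=T_j(x)T_j(u)$.

\item[(V2)]
Each $E_j$ and each $F_j$ has a matrix entry equal to $1$ in the global basis.
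Indeed, the coefficient of $G(\tilde e_jb)$ in $E_jG(b)$ is $[\varphi_j(b)+1]_{v_j}$, and we
can take $b$ at the bottom of a nontrivial $j$-string. The case of $F_j$ is symmetric.

\item[(V3)]
The highest weight space is spanned by a basis vector $u_i$ of weight $\varpi_i$, and
\[
  P_j(z)u_i=(1-a_iz)^{-\delta_{ij}}u_i,\qquad \omega(P_j(z))u_i=(1-b_iz)^{\delta_{ij}}u_i,
  \qquad a_i,b_i\in\A^\times.
\]
Indeed, the weight $\varpi_i-\alpha_j$ has multiplicity $\delta_{ij}$, so that
$f_{j,r}u_i=\delta_{ij}a^rF_iu_i$ for some $a\in\BK^\times$. Now (D2) and~\eqref{omega loop}
give both formulas, with $a_ib_i\doteq1$. Finally, $a_i,b_i\in\A$ by (V1).
\end{enumerate}

Take $u\in V_{i,\A}$ of weight $\mu$, a functional $\xi\in\operatorname{Hom}_\A(V_{i,\A},\A)$
supported on the weight $\mu'$, and an integer $d\geq0$. Define
\[
  \ell^-_{\xi,u,d}\in U^-_{\mu-\mu'-d\delta}\,K^{-\mu},\qquad
  \ell^+_{\xi,u,d}\in U^+_{\mu-\mu'+d\delta}\,K^{-\mu}
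\]
by requiring that, for all $x\in U^+$ and $y\in U^-$ of the respective opposite degrees,
\begin{equation}\label{L entries}
  \la x,\ell^-_{\xi,u,d}\ra=\xi(xu),\qquad \la \ell^+_{\xi,u,d},y\ra=\xi(yu).
\end{equation}
The universal $R$-matrix is the canonical element of $\la\cdot,\cdot\ra$. So these are the
coefficients of the entries of the two $L$-operators obtained by evaluating one of its legs
in $V_i$, as in~\cite{frt}.

\begin{Def}
The \emph{RTT form} $\fU\subset\bU$ is the $\A$-subalgebra generated by all
$\ell^\pm_{\xi,u,d}$ for all $i\in I$. We set
$\fU^>=\fU\cap U^>$, $\fU^<=\fU\cap U^<$, $\fU^\geq=\fU\cap\bU^\geq$, and $\fU^\leq=\fU\cap\bU^\leq$.
\end{Def}

The generators include $K^{-\mu}$ for every weight $\mu$ of every $V_i$. The orbit $W\varpi_i$
has sum zero, so $\A[\Lambda]\subset\fU$. The constant terms of the $L$-operators are triangular
with diagonal entries $K^{-\mu}$. Hence the customary inversion of one of the two
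$L$-operators does not change $\fU$.

\subsection{New Drinfeld pairing}
\

Put $e_i(z)=\sum_re_{i,r}z^{-rm_i}$ and $f_i(z)=\sum_rf_{i,r}z^{-rm_i}$. By (D1)--(D3), there are
power series $g_{ij}$ with
\begin{equation}\label{psi e}
  \psi_i^+(z)e_j(w)=g_{ij}(w/z)\,e_j(w)\psi_i^+(z).
\end{equation}
The new Drinfeld coproduct $\Delta^{\mathrm D}$ makes $K^\mu$ and $\psi^\pm_i(z)$ group-like, and
\[
  \Delta^{\mathrm D}e_i(z)=e_i(z)\otimes1+\psi_i^+(z)\otimes e_i(z),\qquad
  \Delta^{\mathrm D}f_i(z)=1\otimes f_i(z)+f_i(z)\otimes\psi_i^-(z).
\]
The \emph{new Drinfeld pairing} $\varphi\colon U^\geq\times\bU^\leq\to\BK$ is the Hopf pairing
for $\Delta^{\mathrm D}$ with $\varphi(e_{i,r},f_{i,-r})=(v_i^{-1}-v_i)^{-1}$. It has degree
zero, and the axioms~\eqref{Hopf} give the following rules.

\begin{enumerate}
\item[(P1)]
$\varphi(xh,yh')=\varphi(x,y)\varphi(h,h')$ for $x\in U^>$, $y\in U^<$,
$h\in U_0^+\BK[Q]$, $h'\in U_0^-\BK[\Lambda]$.

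\item[(P2)]
On $U_0^+\BK[Q]\times U_0^-\BK[\Lambda]$, it is the bialgebra pairing for $\Delta^{\mathrm D}$ with
$\varphi(K^\mu,K^\nu)=v^{-(\mu,\nu)}$ and $\varphi(\psi_i^+(z),\psi_j^-(w))=g_{ij}(w/z)$.

\item[(P3)]
For $y\in U^<$, with $\psi^+_{i,r_k-s}$ replacing the $k$-th factor on the right,
\[
  \varphi(e_{i_1,r_1}\cdots e_{i_n,r_n},\,yf_{i,-s})=\frac1{v_i^{-1}-v_i}
  \sum_{k:\,i_k=i}\varphi(e_{i_1,r_1}\cdots\psi^+_{i,r_k-s}\cdots e_{i_n,r_n},\,y).
\]
\end{enumerate}

These rules determine $\varphi$ by induction on $n$, since~\eqref{psi e} moves $\psi^+$ to the
right. They are all that we use, and Proposition~\ref{comparison} proves in every type that
a pairing obeying them exists. The convention of~\cite{t1} exchanges $\psi^+$ and $\psi^-$;
see Remark~\ref{type A}.


\section{Dual bases and the structure of the RTT form}\label{sec bases}

\subsection{The dual lattice}
\

Define
\[
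  \fB^-=\{y\in U^-\mid\la U^+_\A,y\ra\subset\A\},\qquad \fB^+=\omega(\fB^-).
\]
Since $\Delta(U^+_\A)\subset U^+_\A\A[Q]\otimes U^+_\A$, these are subalgebras. They are graded
and $*$-stable, and they contain $\wt F_j$ and $\wt E_j$, respectively.

For $j\in\hat I$ and $M\subset U^\pm$, write $M[j]=\{x\in M\mid T_j(x)\in U^\pm\}$.
By~\eqref{symmetries}, $T_j(U^\pm[j])=U^\pm[j]^*$. We recall from~\cite[38.1, 38.2]{l}
(see~\cite[8.28]{j} and~\cite{ta} for this normalization) that
\[
  U^+=\bigoplus_{a\geq0}E_j^aU^+[j],\qquad U^-=\bigoplus_{a\geq0}F_j^aU^-[j],
\]
and that, for $x\in U^+[j]$ and $y\in U^-[j]$,
\begin{equation}\label{orthogonality}
  \la E_j^{(a)}x,\wt F_j^by\ra=\delta_{ab}(-1)^av_j^{a(a-1)/2}\la x,y\ra,\qquad
  \la T_jx,T_jy\ra=\la x,y\ra.
\end{equation}

\begin{Lem}\label{reflection}
(a) $U^+_\A=\bigoplus_aE_j^{(a)}U^+_\A[j]$ and $T_j(U^+_\A[j])=U^+_\A[j]^*$.

\noindent
(b) $\fB^-=\bigoplus_a\wt F_j^a\,\fB^-[j]$ and $T_j(\fB^-[j])=\fB^-[j]^*$.
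The same holds for $\fB^+$ with $\wt E_j$ in place of $\wt F_j$.
\end{Lem}

\begin{proof}
(a) Let $\partial$ be the operator on $U^+$ adjoint to left multiplication by $\wt F_j$.
Up to sign, it is the skew derivation ${}_jr$ of~\cite[1.2.13]{l}, so it preserves $U^+_\A$.
Suppose that $z=\sum_{a\leq n}E_j^{(a)}x_a\in U^+_\A$ with $x_a\in U^+[j]$.
By~\eqref{orthogonality}, $x_n\doteq\partial^nz\in U^+_\A$. Subtracting the top term and
repeating shows that all $x_a$ lie in $U^+_\A$. The second claim holds because
$T_j(\sU)=\sU$ and $\sU\cap U^+=U^+_\A$.

(b) By (a) and~\eqref{orthogonality}, an element $\sum_a\wt F_j^ay_a$ with $y_a\in U^-[j]$ lies
in $\fB^-$ if and only if $\la U^+_\A[j],y_a\ra\subset\A$ for all $a$. In particular,
$\fB^-[j]$ is the lattice in $U^-[j]$ dual to $U^+_\A[j]$, and the decomposition follows.
Applying $*$, we see that $\fB^-[j]^*$ is the lattice in $U^-[j]^*$ dual to $U^+_\A[j]^*$.
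So the second claim follows from (a) and~\eqref{orthogonality}. For $\fB^+$, apply $\omega$.
\end{proof}

\subsection{Real root vectors}
\

The translation $t=\prod_{i\in I}\theta_i^{-2}$ lies in the affine Weyl group. Fix any reduced
expression $t=s_{j_1}\cdots s_{j_p}$, and set $j_{k+p}=j_k$ for all $k\in\BZ$. Every finite
segment of the word $(j_k)$ is reduced, and
\[
  \tau:=\prod_{i\in I}\tau_i^2=T_{j_1}^{-1}\cdots T_{j_p}^{-1}.
\]
For $k\geq1$, define
\[
  X_k=T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}(E_{j_k}),\qquad
  Y_k=T_{j_1}^{-1}\cdots T_{j_{k-1}}^{-1}(F_{j_k}).
\]
Then $X_{k+p}=\tau(X_k)$ and $Y_{k+p}=\tau(Y_k)$, and we use these identities to define
$X_k,Y_k$ for all $k\in\BZ$. The degrees $\gamma_k=\deg X_k$ run once through the set $\Phi^>$ of
real roots of positive finite height, and $\gamma_k$ is a positive root exactly when $k\geq1$.
For $k\leq0$, we also define
\[
  X'_k=T_{j_0}\cdots T_{j_{k+1}}(E_{j_k})\in U^+,\qquad
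  Y'_k=T_{j_0}\cdots T_{j_{k+1}}(F_{j_k})\in U^-.
\]
Since $X_k=T_{j_0}\cdots T_{j_k}(E_{j_k})$ for $k\leq0$, we have
\begin{equation}\label{primed}
  X_k=-Y'_kK^{-\bar\gamma_k}\qquad(k\leq0).
\end{equation}

A tilde on one of these vectors means multiplication by $v_{j_k}-v_{j_k}^{-1}$, and divided
powers are taken with respect to $v_{j_k}$. Let $\CC$ be the set of finitely supported maps
$\bc\colon\BZ\to\BN$. Let $\CC_+$ and $\CC_-$ consist of those supported on $k\geq1$ and on
$k\leq0$, respectively. The \emph{ordered PBWD monomials} are the products, in increasing order of $k$,
\[
  X^{(\bc)}=\prod_k^{\rightarrow}X_k^{(c_k)},\qquad
  \wt Y^{\bc}=\prod_k^{\rightarrow}\wt Y_k^{c_k}\qquad(\bc\in\CC).
\]
We define $\wt X^{\bc}$, and also $X'^{(\bc)}$ and $\wt Y'^{\bc}$ for $\bc\in\CC_-$, in the same way.
Let $U^+_>$ and $U^-_<$ be the $\BK$-spans of the $X^{(\bc)}$ and the $\wt Y^{\bc}$ with $\bc\in\CC_+$.
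Let $U^+_<$ and $U^-_>$ be the $\BK$-spans of the $X'^{(\bc)}$ and the $\wt Y'^{\bc}$ with $\bc\in\CC_-$.

These four spaces are subalgebras~\cite{b2,ki} and do not depend on the reduced
expression~\cite[40.2.1]{l}. Moreover,
\begin{equation}\label{positive modes}
  U^+_>\ \text{is generated by}\ \{e_{i,r}\}_{r\geq0},\qquad
  U^-_<\ \text{is generated by}\ \{f_{i,-r}\}_{r\geq0}.
\end{equation}
Indeed, each such $e_{i,r}$ is a root vector for some reduced expression of a power of $t$,
so it lies in $U^+_>$. At $v=1$, these elements generate the Lie algebra spanned by the root
spaces of the $\gamma_k$ with $k\geq1$, whose enveloping algebra has the same graded dimension
as $U^+_>$. This proves the first claim, and $\omega$ gives the second.
Thus a high power of $\tau$ moves any element of $U^>$ into $U^+_>$, and any element of
$U^<$ into $U^-_<$.

\begin{Lem}\label{real bases}
The monomials $X^{(\bc)}$ and $\wt Y^{\bc}$ with $\bc\in\CC_+$ form $\A$-bases of
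$U^+_>\cap U^+_\A$ and $U^-_<\cap\fB^-$, respectively, and
$\la X^{(\bc)},\wt Y^{\bc'}\ra\doteq\delta_{\bc,\bc'}$. The same holds for the primed
monomials in $U^+_<$ and $U^-_>$. Moreover, $\la e_{i,r},f_{i,-r}\ra=(v_i^{-1}-v_i)^{-1}$ for $r\geq0$.
\end{Lem}

\begin{proof}
Argue for arbitrary finite reduced words, by induction on the length. We have
$X^{(\bc)}=E_{j_1}^{(c_1)}T_{j_1}^{-1}(x)$, where $x$ is a monomial for the word
$(j_2,j_3,\ldots)$, and $T_{j_1}^{-1}(x)\in U^+$ by~\cite[40.1.3]{l}. There is a similar
expression for $\wt Y^{\bc}$. Hence Lemma~\ref{reflection} gives $X^{(\bc)}\in U^+_\A$ and
$\wt Y^{\bc}\in\fB^-$, and~\eqref{orthogonality} gives the value of the pairing.
The coefficients of an element of $U^+_>\cap U^+_\A$ are, up to units, its pairings with the
$\wt Y^{\bc}$, so they lie in $\A$. The same argument applies to $U^-_<\cap\fB^-$.
For the primed monomials, apply $*$. The last claim follows from the second identity
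in~\eqref{orthogonality}, applied along a reduced expression of $\theta_i^r$.
\end{proof}

\subsection{Comparison of the two pairings}
\

Let $U_{[\geq n]}$ and $U_{[\leq n]}$ be the spans of the homogeneous elements of finite
height $\geq n$ and $\leq n$. Formulas of the following kind go back to~\cite{kt,da1};
the proof below works in all types.

\begin{Lem}\label{coproduct}
For $r\geq0$, we have
\begin{align*}
  \Delta(e_{i,r})&\in e_{i,r}\otimes1+\sum_{s=0}^r\psi^+_{i,s}\otimes e_{i,r-s}+U\otimes U_{[\geq2]},\\
  \Delta(f_{i,-r})&\in1\otimes f_{i,-r}+\sum_{s=0}^rf_{i,s-r}\otimes\psi^-_{i,-s}+U_{[\leq-2]}\otimes U.
\end{align*}
Moreover, $\Delta(h)-\Delta^{\mathrm D}(h)\in U_{[\leq-1]}\otimes U_{[\geq1]}$ for $h\in U_0^\pm$.
\end{Lem}

\begin{proof}
By~\cite[37.3.2]{l}, $\Delta(T_j^{-1}x)=\Theta_j\cdot(T_j^{-1}\otimes T_j^{-1})\Delta(x)\cdot\Theta_j^{-1}$, where
\[
  \Theta_j=\sum_{a\geq0}(-1)^av_j^{-a(a-1)/2}\,\wt F_j^a\otimes E_j^{(a)}.
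\]
Iterating this along a reduced expression of $\theta_i^{-1}$ gives
$\Delta(\tau_ix)=\Theta\cdot(\tau_i\otimes\tau_i)\Delta(x)\cdot\Theta^{-1}$.
Here $\Theta$ is a finite product of series of the above form, one for each positive root
$\gamma$ with $\theta_i(\gamma)<0$, with $E_j,F_j$ replaced by the root vectors of degrees $\pm\gamma$.
All these $\gamma$ have positive finite height, and the only one of finite height $1$ is $\alpha_i$.
Thus $\Theta\equiv1-\wt F_i\otimes E_i$ modulo terms whose right factor lies in $U_{[\geq2]}$.

The first formula is clear for $r=0$. If it holds for $r$, then modulo $U\otimes U_{[\geq2]}$,
\[
  \Delta(e_{i,r+1})\equiv e_{i,r+1}\otimes1+\sum_{s=0}^r\psi^+_{i,s}\otimes e_{i,r+1-s}
  +[e_{i,r+1},\wt F_i]\otimes E_i .
\]
Since $[e_{i,r+1},\wt F_i]=\psi^+_{i,r+1}$, the formula holds for $r+1$.

Next, for $r>0$, take the commutator of the first formula with $\Delta(\wt F_i)$.
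Modulo $U\otimes U_{[\geq1]}$, this gives
\[
  \Delta(\psi^+_{i,r})\equiv\psi^+_{i,r}\otimes K_i^{-1}
  +\Big(\sum_{s=0}^r\psi^+_{i,s}\otimes\psi^+_{i,r-s}-\psi^+_{i,r}\otimes K_i^{-1}\Big)
  =\Delta^{\mathrm D}(\psi^+_{i,r}).
\]
As $\Delta$ preserves the total degree, the claim for $U_0^+$ follows. The remaining claims
follow from~\eqref{omega loop} and $\Delta\omega=(\omega\otimes\omega)\Delta^{\mathrm{op}}$.
\end{proof}

\begin{Prop}\label{comparison}
There is a unique pairing $\varphi$ of degree zero that satisfies \textup{(P1)--(P3)}.
It is $\tau$-invariant, and it coincides with $\la\cdot,\cdot\ra$ on
$U^+_>U_0^+\BK[Q]\times U^-_<U_0^-\BK[\Lambda]$.
\end{Prop}

\begin{proof}
We first check that $\la\cdot,\cdot\ra$ satisfies (P1)--(P3) on this domain.
By~\eqref{positive modes} and Lemma~\ref{coproduct},
\[
  \Delta(x)\in x\otimes1+U\otimes U_{[\geq1]}\quad(x\in U^+_>),\qquad
  \Delta(y)\in1\otimes y+U_{[\leq-1]}\otimes U\quad(y\in U^-_<).
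\]
Let $h,h'$ be as in (P1); they have finite height $0$. Then~\eqref{Hopf} gives
$\la xh,yh'\ra=\la x,yh'_{(2)}\ra\la h,h'_{(1)}\ra$, where the Sweedler notation now refers to
$\Delta^{\mathrm D}$. It also gives $\la x,yh'_{(2)}\ra=\la x,y\ra\la1,h'_{(2)}\ra$. This proves (P1).

On the Cartan parts, only $\Delta^{\mathrm D}$ contributes to~\eqref{Hopf}, by the last claim of
Lemma~\ref{coproduct}. To find the values there, write $g_{ij}(w/z)=\sum_sg_s(w/z)^{sm_j}$ and
compute $\la\psi_i^+(z)E_j,f_{j,-s}\ra$ in two ways. By~\eqref{Hopf} and Lemma~\ref{coproduct}, it equals
$\la\psi^+_i(z),\psi^-_{j,-s}\ra\la E_j,F_j\ra$. By~\eqref{psi e} and (P1), it equals
$g_sz^{-sm_j}\la e_{j,s},f_{j,-s}\ra$. Now (P2) follows from the last claim of Lemma~\ref{real bases}.

For (P3), use $\la x,yf_{i,-s}\ra=\la x_{(1)},y\ra\la x_{(2)},f_{i,-s}\ra$.
Only the terms of $\Delta(x)$ whose right factor has finite height $1$ contribute.
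For $x=e_{i_1,r_1}\cdots e_{i_n,r_n}$ with all $r_k\geq0$, Lemma~\ref{coproduct} shows that these terms are
\[
  \sum_{k=1}^n\sum_{s'=0}^{r_k}
  e_{i_1,r_1}\cdots\psi^+_{i_k,r_k-s'}\cdots e_{i_n,r_n}\otimes e_{i_k,s'}.
\]
Together with Lemma~\ref{real bases}, this gives (P3).

Moving $\psi^+$ to the right by~\eqref{psi e} never lowers the indices $r_k$. So the rules
(P1)--(P3) determine a pairing on this domain. They are invariant under $\tau$, and hence
$\la\tau x,\tau y\ra=\la x,y\ra$ there. Therefore $\varphi(x,y):=\la\tau^mx,\tau^my\ra$ is
well defined on $U^\geq\times\bU^\leq$ for $m\gg0$, and it has all the stated properties.
\end{proof}

\subsection{Imaginary root vectors}
\

Part (a) below is the integral basis theorem of Beck and Nakajima. Part (b)
is~\cite[40.2.4]{l}, in the setting of~\cite[\S3]{bn}.

\begin{Thm}[{\cite[Theorem 3.13]{bn}, \cite{l}}]\label{BN}
(a) Multiplication is an isomorphism
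\[
  (U^+_>\cap U^+_\A)\otimes_\A\sH\otimes_\A(U^+_<\cap U^+_\A)\longrightarrow U^+_\A.
\]
(b) We have $\la xhx',yh'y'\ra=\la x,y\ra\la h,h'\ra\la x',y'\ra$ for
$(x,h,x')\in U^+_>\times U^+_0\times U^+_<$ and $(y,h',y')\in U^-_<\times U^-_0\times U^-_>$.
\end{Thm}

In particular, the pairing of $U_0^+$ with $U_0^-$ is nondegenerate. Let $\fH\subset U_0^-$ be
the lattice dual to $\sH$. By (P2), this pairing is a bialgebra pairing for $\Delta^{\mathrm D}$.
The series $P_i(z)$ are group-like for $\Delta^{\mathrm D}$. So $\sH$ is the tensor product of
$|I|$ copies of the Hopf algebra of symmetric functions over $\A$, with the $P_{i,s}$ as the
complete symmetric functions. That Hopf algebra is self-dual under the Hall inner
product~\cite[I.4--I.5]{m}. Consequently,
\[
  \fH=\A[A_{i,s}]_{i\in I,\,s>0},
\]
where $A_i(z)=1+\sum_{s>0}A_{i,s}z^s$ is the group-like series with
$\la P_j(w),A_i(z)\ra=(1-zw)^{-\delta_{ij}}$. Being group-like, $A_i(z)$ is the exponential
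of a series that is linear in the $h_{j,-r}$.

Lemma~\ref{real bases} and Theorem~\ref{BN} now give the following.

\begin{Cor}\label{dual basis}
The products $\wt Y^{\bc}\cdot A\cdot\wt Y'^{\bc'}$, where $\bc\in\CC_+$, $\bc'\in\CC_-$, and $A$
is a monomial in the $A_{i,s}$, form an $\A$-basis of $\fB^-$.
\end{Cor}

\subsection{Structure of the RTT form}

\begin{Thm}\label{RTT structure}
Multiplication is an isomorphism $\fB^-\otimes_\A\A[\Lambda]\otimes_\A\fB^+\to\fU$.
The algebra $\fU$ is stable under $\omega$ and under all $T_w^{\pm1}$.
\end{Thm}

\begin{proof}
Put $\fM=\fB^-\A[\Lambda]\fB^+$. By the triangular decomposition of $\bU$, this is the
tensor product of its three factors. In particular,
\begin{equation}\label{intersections}
  \fM\cap U^\pm=\fB^\pm,\qquad \fM\cap U^\pm\BK[\Lambda]=\fB^\pm\A[\Lambda].
\end{equation}

\medskip
\noindent
\underline{\emph{Step 1: $\fU$ is the algebra generated by $\fM$}}.
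By (V1) and~\eqref{L entries}, all $\ell^\pm_{\xi,u,d}$ lie in $\fB^\pm\A[\Lambda]$.
We know that $\A[\Lambda]\subset\fU$, so it remains to show that $\fB^\pm\subset\fU$.

We prove that $\fB^-_{-\nu}\subset\fU$ by induction on the height of $\nu$ with respect to
$\{\alpha_j\}_{j\in\hat I}$. By the induction hypothesis, every basis element of
Corollary~\ref{dual basis} of degree $-\nu$ with at least two factors lies in $\fU$.
The others are single elements $\wt Y_k$ $(k\geq1)$, $\wt Y'_k$ $(k\leq0)$, or $A_{i,s}$.

Suppose that $\nu$ is a real root. Then there is exactly one such element, say $\wt Y_k$; the
primed case is the same. On $V_i$, the operator $X_k$ is conjugate to $E_{j_k}$ by a product of
braid operators. By (V1) and (V2), we can therefore choose $u$ and $\xi$ with $\xi(X_ku)=1$.
Let $\mu$ be the weight of $u$, and write $\nu=\bar\nu+d\delta$. The element
$\ell^-_{\xi,u,d}K^\mu$ lies in $\fU\cap\fB^-_{-\nu}$. Its coefficient at $\wt Y_k$ is
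$\doteq\xi(X_ku)=1$, by Lemma~\ref{real bases} and Theorem~\ref{BN}(b).
All its other terms lie in $\fU$, so $\wt Y_k\in\fU$.

Suppose that $\nu=sm_i\delta$. Take $u=u_i$, and let $\xi$ be the dual basis vector. By (V3), the
component of $\ell^-_{\xi,u,sm_i}K^{\varpi_i}$ in $\fH$ is $a_i^sA_{i,s}$. Every other basis element
of this degree that occurs has $\bc\ne0$ and $\bc'\ne0$, because $\bar\nu=0$; so it lies in $\fU$.
Since $a_i$ is a unit, $A_{i,s}\in\fU$. This completes the induction.

The same argument, transported by $\omega$, shows that $\fB^+\subset\fU$. It uses (V2) for $F_j$
and the second formula in (V3). The only change is that $A_i(a_iz)$ is replaced by
$A_i(b_iz)^{-1}$, whose coefficient at $z^s$ is $-b_i^sA_{i,s}$ plus products of lower coefficients.

\medskip
\noindent
\underline{\emph{Step 2: $\fM$ is stable under the braid group}}.
For homogeneous $y\in U^-$, we have $[\wt E_j,y]=y'K_j+y''K_j^{-1}$ by~\cite[3.1.6]{l}.
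Up to units, $y'$ and $y''$ are the images of $y$ under the adjoints of the two one-sided
multiplications by $\wt E_j$. As $\wt E_j\in U^+_\A$, these adjoints preserve $\fB^-$.
Hence $\wt E_j\fM\subset\fM$. Applying $\omega$ to the commutator formula gives
$\fM\wt F_j\subset\fM$. By Lemma~\ref{reflection}(b),
\[
  T_j(\fM)\subset\sum_{a,b}(K_j^{-1}\wt E_j)^a\,\fB^-\A[\Lambda]\,(\wt F_jK_j)^b\,\fB^+\subset\fM.
\]
Applying $*$ to the decompositions of Lemma~\ref{reflection}(b), we obtain in the same way
\[
  T_j^{-1}(\fM)\subset\sum_{a,b}\fB^-(\wt E_jK_j)^a\,\A[\Lambda]\,\fB^+(K_j^{-1}\wt F_j)^b\subset\fM.
\]
Diagram automorphisms clearly preserve $\fM$. So $T_w(\fM)=\fM$ for all $w$.

\medskip
\noindent
\underline{\emph{Step 3: $\fM$ is an algebra}}.
Left multiplication by $\fB^-\A[\Lambda]$ or by $\wt E_j$ preserves $\fM$. By Step 2, so does
left multiplication by any braid group image of $\wt E_j$ or $\wt F_j$. This covers all
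$\wt X_k$, $\wt Y_k$, and $\wt X'_k$. By Corollary~\ref{dual basis} and~\eqref{symmetries}, the
algebra $\fB^+$ is generated by the $\wt X_k$ $(k\geq1)$, the $\wt X'_k$ $(k\leq0)$, and the
coefficients of the series $B_i(z)=\omega(A_i(z))$. It thus remains to show that
$B_i(z)\fM\subset\fM[[z]]$.

Put $\fM^>=\fM\cap U^>$ and $\fM^<=\fM\cap U^<$. Translating by a high power of $\tau$ and
using~\eqref{intersections} and Lemma~\ref{real bases}, we see that these modules are spanned
by the $\wt X^{\bc}$ and the $\wt Y^{\bc}$ $(\bc\in\CC)$, respectively.
So left multiplication by $\fM^>$ or $\fM^<$ preserves $\fM$.

Conjugation by $B_i(z)$ commutes with $\tau$. It preserves $U^>[[z]]$ and $U^<[[z]]$ by (D3).
It also preserves $\fB^+\A[\Lambda][[z]]$, since $B_i(z)^{\pm1}\in\fB^+[[z]]$.
By (D4) and~\eqref{intersections}, any element of $\fM^>$ is moved into $\fB^+\A[\Lambda]$ by a
high power of $\tau$, and any element of $\fM^<$ is moved there by a high power of $\tau^{-1}$.
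It follows that conjugation by $B_i(z)$ preserves $\fM^>[[z]]$ and $\fM^<[[z]]$.

Finally, $\fB^-\subset\fM^<\,\fH\,\fM^>\A[\Lambda]$ by Corollary~\ref{dual basis}
and~\eqref{primed}. The series $B_i(z)$ commutes with $\fH$ by (D2); this is where we need
the central charge to be trivial. Therefore,
\[
  B_i(z)\fM\subset\big(\fM^<\,\fH\,\fM^>\A[\Lambda]\,\fB^+\big)[[z]]\subset\fM[[z]].
\]

Steps 1 and 3 give $\fU=\fM$. This algebra is generated by $\fB^\pm$ and $\A[\Lambda]$, so it is
$\omega$-stable.
\end{proof}


\section{Main result}\label{sec main}

Given a pairing $\varphi\colon N\times N'\to\BK$, we call $\A$-submodules $M\subset N$ and
$M'\subset N'$ \emph{mutually dual} if
\[
  M=\{x\in N\mid\varphi(x,M')\subset\A\}\qquad\text{and}\qquad
  M'=\{y\in N'\mid\varphi(M,y)\subset\A\}.
\]

\begin{Thm}\label{Main Theorem}
The following hold in every affine type, with respect to the new Drinfeld pairing.

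\noindent
(a) $\sU^>\subset U^>$ and $\fU^<\subset U^<$ are mutually dual. They have $\A$-bases
$\{X^{(\bc)}\}_{\bc\in\CC}$ and $\{\wt Y^{\bc}\}_{\bc\in\CC}$, and
$\varphi(X^{(\bc)},\wt Y^{\bc'})\doteq\delta_{\bc,\bc'}$.

\noindent
(b) $\sU^\geq\subset U^\geq$ and $\fU^\leq\subset\bU^\leq$ are mutually dual. Moreover,
\[
  \sU^\geq\simeq\sU^>\otimes_\A\sH\otimes_\A\sT,\qquad
  \fU^\leq\simeq\fU^<\otimes_\A\fH\otimes_\A\A[\Lambda].
\]
(c) $\fU^>\subset U^>$ and $\sU^<\subset U^<$ are mutually dual, and so are
$\fU^\geq\subset\bU^\geq$ and $\sU^\leq\subset U^\leq$.
\end{Thm}

\begin{proof}
Let $x\in U^\geq$, and choose $m$ such that $\tau^m(x)\in U^+_>U_0^+\BK[Q]$. The form $\sU$ is
$\tau$-stable, and $\sU\cap U^+\BK[Q]=U^+_\A\sT$. So Lemma~\ref{real bases} and
Theorem~\ref{BN}(a) show that $x\in\sU$ if and only if
$\tau^m(x)\in\bigoplus_{\bc\in\CC_+}X^{(\bc)}\sH\sT$. The automorphism $\tau$ shifts the index of
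$X_k$ and fixes $\sH\sT$ pointwise. This proves the first of the equalities
\begin{equation}\label{Borel bases}
  \sU^\geq=\bigoplus_{\bc\in\CC}X^{(\bc)}\,\sH\,\sT,\qquad
  \fU^\leq=\bigoplus_{\bc\in\CC}\wt Y^{\bc}\,\fH\,\A[\Lambda].
\end{equation}
The second one follows in the same way from Theorem~\ref{RTT structure} and
Corollary~\ref{dual basis}. Intersecting with $U^>$ and $U^<$ gives the bases in (a), and hence
the decompositions in (b). By Proposition~\ref{comparison} and Lemma~\ref{real bases},
\[
  \varphi(X^{(\bc)},\wt Y^{\bc'})=\la\tau^mX^{(\bc)},\tau^m\wt Y^{\bc'}\ra\doteq\delta_{\bc,\bc'}
  \qquad(m\gg0).
\]
The two bases are also $\BK$-bases of $U^>$ and $U^<$, so (a) follows.

Next, we claim that $\sT\subset\BK[Q]$ and $\A[\Lambda]\subset\BK[\Lambda]$ are mutually dual.
We have $\varphi(k,K^\mu)=k(-\mu)$, so one of the two equalities is the definition of $\sT$.
For the other, it suffices to show that every $\A$-valued function on a finite subset
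$S\subset\Lambda$ extends to an element of $\sT$. Choose $N$ such that $n_i\geq-N$ for all $i$ and
all $\sum_in_i\varpi_i\in S$. The products of Gaussian binomial coefficients
\[
  \sum_in_i\varpi_i\longmapsto
  \prod_{i\in I}\genfrac{[}{]}{0pt}{}{n_i+N}{l_i}_{v_i^{\kappa_i}}\qquad(l_i\in\BN)
\]
are $\A$-valued Laurent polynomials in the $K_i$, so they lie in $\sT$. Their values at the
points with all $n_i\geq-N$ form a unitriangular matrix. This proves the claim.

Choose dual homogeneous bases $\{h\}$ of $\sH$ and $\{h^\vee\}$ of $\fH$. Any $x\in U^\geq$ can be
written as a finite sum $\sum_{\bc,h}X^{(\bc)}h\,k_{\bc,h}$ with $k_{\bc,h}\in\BK[Q]$. By (P1),
\eqref{DJ values}, and part (a),
\[
  \varphi(x,\wt Y^{\bc}h^\vee k')\doteq\varphi(k_{\bc,h},k')\qquad\text{for all }k'\in\BK[\Lambda].
\]
Thus $\varphi(x,\fU^\leq)\subset\A$ if and only if all $k_{\bc,h}$ lie in $\sT$.
By~\eqref{Borel bases}, this means that $x\in\sU^\geq$. Expanding an element of $\bU^\leq$ in the
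same way and using the claim gives the other equality. This proves (b).

Finally, $\omega$ preserves $\sU$ and $\fU$. By~\eqref{omega loop}, it swaps $U^>$ with $U^<$ and
$U_0^+$ with $U_0^-$. By~\eqref{symmetries}, $\omega\tau\omega$ differs from $\tau$ by a character
of $Q$, and this character cancels in a pairing of degree zero. So Proposition~\ref{comparison}
gives $\varphi(\omega y,\omega x)=\varphi(x,y)$. Hence (c) follows from (a) and (b).
\end{proof}

Since part (a) provides dual bases, the pairing of $\sU^>$ with $\fU^<$ stays nondegenerate after
base change to any commutative $\A$-algebra. This covers roots of unity and positive characteristic.

We now describe both forms by generators. Let $\Gamma$ be the group generated by the $\tau_i$.
It acts by shifting the second indices of the Drinfeld generators.

\begin{Prop}\label{generators}
(a) For each $\gamma\in\Phi^>$, choose any $k(\gamma)\in\BZ$ and $g_\gamma\in\Gamma$ such that
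$g_\gamma(X_{k(\gamma)})$ has degree $\gamma$. Then $\sU^>$ is generated by the elements
$g_\gamma(X_{k(\gamma)}^{(a)})$, $a\in\BN$, and $\fU^<$ is generated by the elements
$g_\gamma(\wt Y_{k(\gamma)})$.

\noindent
(b) Suppose that the type is not $A^{(2)}_{2n}$. Then $\sU^>$ is generated by the elements
$e_{i,r}^a/[a]_{v_i}!$. Let $\{F_\beta\}_{\beta\in\Phi^+}$ be Lusztig's root vectors of $U_v(\fg)$ for
any reduced expression of the longest element $w_0\in W$, and put $v_\beta=v^{(\beta,\beta)/2}$.
Then $\fU^<$ is generated by the $\Gamma$-translates of the elements
$(v_\beta-v_\beta^{-1})F_\beta$, and any one translate in each degree suffices.

\noindent
Applying $\omega$ gives the corresponding statements for $\sU^<$ and $\fU^>$.
\end{Prop}

\begin{proof}
(a) We show that $\sU^>_\nu$ lies in the subalgebra generated by the given elements, by induction
on the finite height of $\nu$. If $\nu=a\gamma$ with $\gamma\in\Phi^>$ and $a>0$, then $\gamma$ is
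unique, and we use the basis $\{g_\gamma(X^{(\bc)})\}$ of $\sU^>$. Otherwise, we use the basis
$\{X^{(\bc)}\}$. In both cases, a basis vector of degree $\nu\ne0$ is either the generator
$g_\gamma(X^{(a)}_{k(\gamma)})$ or a product of elements of $\sU^>$ of smaller finite height.
The proof for $\fU^<$ is the same.

(b) Since $t^{-1}$ sends every root in $\Phi^+$ to a negative root, any reduced expression of
$w_0$ extends to one of $t$. For this expression, the $X_k$ and $Y_k$ with $1\leq k\leq|\Phi^+|$
are Lusztig's root vectors of $U_v(\fg)$. The corresponding $X_k^{(a)}$ lie in the $\A$-algebra
generated by the divided powers of the $E_i$, $i\in I$. Outside type $A^{(2)}_{2n}$, every
$\gamma\in\Phi^>$ is a translate of $\bar\gamma\in\Phi^+$. Indeed, this is clear when $\bar\gamma$ is
simple, and $W$ normalizes the lattice of translations. Now apply (a).
\end{proof}

In type $A^{(2)}_{2n}$, part (a) applies with the root vectors of degrees $\beta\in\Phi^+$ and
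$2\beta+\delta$, the latter for short $\beta$. For earlier work on the relation between the Lusztig
form and divided powers of Drinfeld generators, see~\cite{cp} in untwisted types and~\cite{jj}
in twisted types.

\begin{Rem}\label{type A}
Let $\fg=\ssl_n$ and $w_0=(s_1\cdots s_{n-1})(s_1\cdots s_{n-2})\cdots s_1$. Then
\[
  F_{\alpha_j+\cdots+\alpha_i}=[\cdots[F_j,F_{j+1}]_v,\cdots,F_i]_v,\qquad\text{where }[x,y]_v=xy-vyx.
\]
So Proposition~\ref{generators}(b) shows that our four forms $\sU^{\gtrless},\fU^{\gtrless}$ become those
of~\cite{t1} after extending scalars to $\BC[v,v^{-1}]$. In types $C_n$ and $D_n$, they are the
forms of~\cite{ht2}, whose RTT generators are likewise translates of rescaled Lusztig root vectors.

The pairing of~\cite{t1} is $\overline{\varphi(\sigma x,\sigma y)}$. Here the bar is $v\mapsto v^{-1}$,
and $\sigma$ is the bar-semilinear automorphism of an untwisted $U$ given by
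\[
  e_{i,r}\mapsto e_{i,-r},\qquad f_{i,r}\mapsto f_{i,-r},\qquad \psi^\pm_{i,\pm s}\mapsto\psi^\mp_{i,\mp s}.
\]
It satisfies $\sigma\tau_i=\tau_i^{-1}\sigma$ and restricts to the bar involution of $U_v(\fg)$.
The bar involution preserves $\fB^\pm$, because
$\overline{\la\bar x,\bar y\ra}\doteq\la x^*,y\ra$ for homogeneous $x\in U^+$ and $y\in U^-$.
By Proposition~\ref{generators}(b), $\sigma$ therefore preserves all four forms. Hence
Theorem~\ref{Main Theorem}(a),(c) hold for these forms in the convention of~\cite{t1} as well.
As dual bases survive extension of scalars, the case $\fg=\ssl_n$ recovers the main theorem of~\cite{t1}.
\end{Rem}

\begin{Rem}
Part (b) of Theorem~\ref{Main Theorem} fails for the smaller Cartan parts used in~\cite{t1},
already for $\ssl_2$. There, $K_1\psi_1^-(z)=A_1(vz)A_1(v^{-1}z)$, so that
$K_1\psi^-_{1,-1}=[2]_vA_{1,1}$. Thus $P_{1,1}/[2]_v\notin\sU$ pairs integrally with the algebra
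generated by $\fU^<$, $K_1^{\pm1}$, and the $\psi^-_{1,-s}$. Similarly, $(K_1-1)/(v-1)$ pairs integrally
with $\fU^\leq$. It does not lie in Lusztig's original Cartan form, whose elements take values
in $\A$ at $K_1=-1$.
\end{Rem}


\end{document}
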